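\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QT}{\mathcal{QT}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rems}{Remarks}

\title{Fourier-stable subrings without the Lefschetz action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of Polishchuk's theorems on Fourier-stable subrings in the rational Chow ring of an abelian variety over a field. The first says that points and curves generate such a subring under the Pontryagin product. The second produces finite-dimensional ones. We work with all abelian varieties at once, so that Fourier stability can be read off from the definition of the transform. No Lie algebra action is used.
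\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this note is to simplify the construction of Fourier-stable subrings of $\CH^*(A)_\Q$, for an abelian variety $A$, given by Polishchuk in \cite{P}. The model for these subrings is the tautological ring of a Jacobian, which Beauville \cite{B3} showed to be generated under the Pontryagin product by the classes $[m]_*[C]$. Polishchuk proved two theorems for arbitrary $A$. First, the Pontryagin subalgebra generated by all classes of dimension $\le1$ is closed under intersection and under the Fourier transform $F_d$ of every polarization $d$. Second, there are many finite-dimensional subalgebras with the same two properties, including ones generated in dimension $\le 1$. We prove both statements in full (Theorems \ref{taut} and \ref{finite}).

The proof of the first theorem in \cite{P} uses K\"unnemann's $\mathfrak{sl}_2$-action \cite{K} and a factorization of $F_d$ into three exponentials. The factorization goes back to \cite{B3}, and it also underlies the stability criterion of Richez \cite[\S2]{Ri}. The proof of the second theorem uses the Lie algebra generated by the $\mathfrak{sl}_2$-triples of all polarizations (see also \cite{Mo}). It needs the theorem that this Lie algebra acts locally finitely on the Chow ring, and it builds the subring by an iteration with enveloping algebras. A very general finiteness theorem for cycles on powers of $A$ was later obtained by O'Sullivan \cite{OS} from Kimura finiteness and invariant theory. Its statement does not describe Pontryagin generators.

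We need none of these tools. By definition, the Fourier transform consists of an external product with a fundamental class, multiplication by powers of a divisor, and a push-forward. So it preserves any system of subspaces, one for each abelian variety, that is closed under these operations. The key point is that if we keep only the classes of dimension $\le1$ in such a system and take the Pontryagin algebras they generate, we get another such system (Proposition \ref{key}). Applied to the full Chow rings, this is the first theorem. Applied to their parts of Beauville degree $0$, it gives finite-dimensional spaces of correspondences, and the ring in the second theorem is then defined by a single formula.

Several ingredients are borrowed. The use of the theorem of the cube in Proposition \ref{key} comes from \cite[\S3]{B3} and \cite[Prop.~1.1]{P}. The idea of getting finiteness from the bound on Beauville degrees is also in \cite{P}. Spaces of cycles on all powers of a variety, spanned by push-forwards of products of given classes, appear in \cite[\S2]{OS}.

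Finally, in an independent section, we remove the $\mathfrak{sl}_2$-action from the proof of another result of \cite{P}, on the orders of multiplication operators (Theorem \ref{order}).

\section{Admissible systems of cycles}

In this section and the next, abelian varieties are defined over a fixed field $k$. All Chow groups have rational coefficients. The Pontryagin product $x*y$ is the push-forward of $x\times y$ under addition, and its unit is $[0]$. For an abelian variety $B$ of dimension $g$ we put
$$Z_{\le1}(B)=\CH^g(B)\oplus\CH^{g-1}(B).$$
Let $\ell$ be the class of the Poincar\'e bundle on $B\times\hat B$. For a polarization, that is, a symmetric ample class $d\in\CH^1(B)$, let $\xi=(p_1+p_2)^*d-p_1^*d-p_2^*d$ on $B\times B$. The divisor classes $\ell$ and $\xi$ are symmetric. The Fourier transforms are
\begin{equation}\label{def}
F(x)=p_{2*}\bigl(e^{\ell}\cdot(x\times[\hat B])\bigr),\qquad
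F_d(x)=\chi(d)^{-1}p_{2*}\bigl(e^{\xi}\cdot(x\times[B])\bigr),
\end{equation}
where $\chi(d)=\deg(d^g)/g!$. If $\phi:B\to\hat B$ is the isogeny attached to $d$, then $\xi=(\id\times\phi)^*\ell$. Thus $F_d=\chi(d)^{-1}\phi^*F$, as in \cite{P}.

Besides the theorem of the cube \cite[\S6]{Mu}, we use three classical facts.

\smallskip
\noindent(F1) {\it Fourier duality} (\cite{B1}, \cite{DM}). One has $F\circ F=(-1)^g[-1]^*$ and $F(x*y)=F(x)\cdot F(y)$.

\smallskip
\noindent(F2) {\it Beauville's decomposition} (\cite{B2}, \cite{DM}). One has $\CH^p(B)=\bigoplus_s\CH^p_s(B)$, where $[m]^*$ acts on $\CH^p_s(B)$ by $m^{2p-s}$. The degree $s$ is additive under intersection, and it is preserved by pull-back and push-forward along homomorphisms. Moreover, $F(\CH^p_s(B))=\CH^{g-p+s}_s(\hat B)$. In particular, only degrees $s\le p\le g$ occur.

\smallskip
\noindent(F3) The space $\CH^1_0(B)$ of symmetric divisor classes is finite-dimensional. Indeed, it embeds in the rational N\'eron--Severi group of $B_{\bar k}$, which is finite-dimensional \cite[\S19]{Mu}.

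\begin{defn}
An {\it admissible system} $\cS$ assigns to every abelian variety $B$ a subspace $\cS(B)\subset\CH^*(B)$, in such a way that

\noindent(A1) $x\times y\in\cS(B\times B')$ for $x\in\cS(B)$ and $y\in\cS(B')$;

\noindent(A2) $f_*\cS(B)\subset\cS(B')$ for every homomorphism $f:B\to B'$;

\noindent(A3) $D\cdot\cS(B)\subset\cS(B)$ for every $D\in\CH^1_0(B)$;

\noindent(A4) $[B]\in\cS(B)$.
\end{defn}

The full Chow rings $\CH^*$ form an admissible system. By (F2), so do their parts $\CH^*_0=\bigoplus_p\CH^p_0$.

\begin{lem}\label{stable}
Let $\cS$ be admissible. Then $F(\cS(B))=\cS(\hat B)$, and $\cS(B)$ is a subalgebra for both products that is stable under every $F_d$.
\end{lem}

\begin{proof}
The space $\cS(B)$ is closed under $*$ by (A1) and (A2). It contains $[0]$, the push-forward of the fundamental class of the zero abelian variety. Each operation in \eqref{def} preserves $\cS$, so $F_d(\cS(B))\subset\cS(B)$ and $F(\cS(B))\subset\cS(\hat B)$. The last inclusion is an equality by (F1), because $[-1]^*=[-1]_*$ preserves $\cS$. Hence $\cS(B)=F(\cS(\hat B))$ is closed under intersection, again by (F1).
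\end{proof}

\begin{prop}\label{key}
Let $\cS$ be admissible, and let $\cS^\flat(B)$ be the Pontryagin subalgebra generated by $U(B)=\cS(B)\cap Z_{\le1}(B)$. Then $\cS^\flat$ is admissible.
\end{prop}

\begin{proof}
For a homomorphism $f:B\to B'$, the map $f_*$ is a homomorphism of Pontryagin algebras that sends $U(B)$ into $U(B')$. This gives (A2). It also gives (A1), since $x\times y=i_*x*i'_*y$, where $i$ and $i'$ are the inclusions of the factors in $B\times B'$.

For (A3) we show by induction on $n$ that $D\cdot(x_1*\dots*x_n)\in\cS^\flat(B)$ for all $x_i\in U(B)$. If $n\le2$, this class lies in $\cS(B)$ and has dimension $\le1$, so it lies in $U(B)$. For $n\ge3$ we use the theorem of the cube:
$$(p_1+p_2+p_3)^*D=\sum_{i<j}(p_i+p_j)^*D-\sum_ip_i^*D.$$
Multiplying by $x\times y\times z$ and pushing forward along $p_1+p_2+p_3$, we get
\begin{align*}
D\cdot(x*y*z)={}&\bigl(D\cdot(x*y)\bigr)*z+\bigl(D\cdot(x*z)\bigr)*y+\bigl(D\cdot(y*z)\bigr)*x\\
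&-(D\cdot x)*y*z-(D\cdot y)*x*z-(D\cdot z)*x*y.
\end{align*}
Take $x=x_1$, $y=x_2$ and $z=x_3*\dots*x_n$. On the right, $D$ multiplies only products of fewer than $n$ factors, so the induction hypothesis applies.

For (A4) we may assume $g=\dim B>0$. Choose a polarization $d$ on $\hat B$. It lies in $\cS(\hat B)$ by (A3) and (A4) for $\cS$. By Lemma \ref{stable} and (F2), $d=F(c)$ for a one-dimensional class $c\in U(B)$. Since $F(c^{*g})=d^g\ne0$, the $g$-dimensional class $c^{*g}$ is a nonzero multiple of $[B]$.
\end{proof}

\section{Construction of Fourier-stable subrings}

Let $A$ be an abelian variety of dimension $g$ over $k$.

\begin{thm}[{\cite[Thm.~2.1]{P}}]\label{taut}
The Pontryagin subalgebra $\QT^*(A)\subset\CH^*(A)$ generated by $\CH^g(A)$ and $\CH^{g-1}(A)$ is closed under intersection and is stable under $F_d$ for every polarization $d$.
\end{thm}

\begin{proof}
The system $\QT^*=(\CH^*)^\flat$ is admissible by Proposition \ref{key}, so Lemma \ref{stable} applies.
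\end{proof}

\begin{thm}[{\cite[Thm.~2.4]{P}}]\label{finite}
Let $V$ be a finite-dimensional subspace of $\CH^*_{>0}(A)=\bigoplus_{p,\,s>0}\CH^p_s(A)$. Then $V$ lies in a finite-dimensional bigraded subspace $\wt V\subset\CH^*_{>0}(A)$ with the following property: the Pontryagin subalgebra $R$ generated by $\wt V\oplus\CH^{g-1}_0(A)$ is closed under intersection and is stable under $F_d$ for every polarization $d$. If $V\subset Z_{\le1}(A)$, one can take $\wt V\subset Z_{\le1}(A)$.
\end{thm}

\begin{proof}
The system $\cK=(\CH^*_0)^\flat$ is admissible by Proposition \ref{key}, and each $\cK(B)$ is finite-dimensional. Indeed, let $h=\dim B$. By (F2), the algebra $\cK(B)$ is generated by $\CH^h_0(B)=\Q[0]$ and $\CH^{h-1}_0(B)\simeq\CH^1_0(\hat B)$. The latter space is finite-dimensional by (F3), and a Pontryagin product of more than $h$ one-dimensional classes vanishes.

We may assume that $V$ is bigraded, by passing to the span of its homogeneous components. For a correspondence $\gamma\in\CH^*(A^n\times B)$ and a class $v\in\CH^*(A^n)$ write $\gamma(v)=p_{2*}(\gamma\cdot p_1^*v)$. Define
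\begin{equation}\label{T}
\cT_n(B)=\operatorname{span}\{\gamma(v_1\times\dots\times v_n):\ \gamma\in\cK(A^n\times B),\ v_i\in V\}
\end{equation}
and $\cT(B)=\sum_{n\ge0}\cT_n(B)$. Note that $\cT_0=\cK$. The system $\cT$ inherits (A1), (A2) and (A3) from $\cK$ through the identities
$$\gamma(v)\times\gamma'(v')=(\gamma\times\gamma')(v\times v'),$$
$$f_*(\gamma(v))=((\id\times f)_*\gamma)(v),\qquad
D\cdot\gamma(v)=(p_2^*D\cdot\gamma)(v).$$
(In the first identity the factors carrying $\gamma\times\gamma'$ are reordered, which (A2) allows.) It satisfies (A4) because it contains $\cK$. Thus $\cT$ is admissible.

Each $\cT_n(A)$ is finite-dimensional and bigraded. By (F2) it lies in degrees $s\ge n$, and so it vanishes for $n>g$. Hence
$$\wt V=\cT_1(A)+\dots+\cT_g(A)$$
is a finite-dimensional bigraded subspace of $\CH^*_{>0}(A)$, and
\begin{equation}\label{split}
\cT(A)=\cK(A)\oplus\wt V.
\end{equation}
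The class of the diagonal lies in $\cK(A\times A)$ by (A2) and (A4), so $V\subset\cT_1(A)\subset\wt V$. By \eqref{split}, the Pontryagin algebra $\cT(A)$ is generated by $\wt V\oplus\CH^{g-1}_0(A)$. Therefore $R=\cT(A)$, and Lemma \ref{stable} gives the first assertion.

If $V\subset Z_{\le1}(A)$, use $\wt V'=\wt V\cap Z_{\le1}(A)$ in place of $\wt V$. It is bigraded and contains $V$. By \eqref{split},
$$\cT(A)\cap Z_{\le1}(A)=\Q[0]\oplus\CH^{g-1}_0(A)\oplus\wt V'.$$
So now $R=\cT^\flat(A)$, and we conclude by Proposition \ref{key} and Lemma \ref{stable}.
\end{proof}

\begin{rems}
1. In both cases $R\subset\cT(A)$ is finite-dimensional. Also, $Z_{\le1}(A)$ has no part of negative degree, by (F2) and the equality $\CH^0=\CH^0_0$. So any finitely many classes of dimension $\le1$ lie in a finite-dimensional Fourier-stable subring that is generated, under the Pontryagin product, in dimension $\le1$.

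\noindent 2. Since $\cK(B)=F(\cK(\hat B))$, the ring $\cK(B)$ is generated under intersection by the symmetric divisor classes. We have thus reproved that polynomials in symmetric divisors are preserved by push-forward along homomorphisms. See \cite[Prop.~2.3]{P}, and \cite{Mi} for the cohomological version.
\end{rems}

\section{Orders of multiplication operators}

Now let $A/S$ be an abelian scheme of relative dimension $g$, with $S$ smooth, connected and quasiprojective over a field. Since $S$ is normal, $A$ is projective over $S$ \cite[XI.1.4]{Ra}. Let $d$ be the class of a relatively ample symmetric line bundle that is trivial along the zero section, and define $\xi$ and $\phi$ as before. Fourier duality, Beauville's decomposition and the equality $F(\CH^p_s(A))=\CH^{g-p+s}_s(\hat A)$ hold in this setting (\cite{DM}, \cite{K}). We call $w=2p-s$ the {\it weight} of $\CH^p_s(A)$. By \cite{DM}, only weights $0\le w\le2g$ occur, and $[0]^*$ is the projection onto weight $0$.

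Put $L_a(y)=a\cdot y$ and $\Lambda_a(y)=a*y$. An operator on a commutative algebra is a differential operator of order $\le n$ if all its $(n+1)$-fold commutators with multiplication operators vanish.

\begin{thm}[{\cite[Thm.~1.5]{P}}]\label{order}
Let $0\ne a\in\CH^p_s(A)$. Then $\Lambda_a$ is a differential operator of order exactly $2g-2p+s$ for the intersection product, and $L_a$ is a differential operator of order exactly $2p-s$ for the Pontryagin product.
\end{thm}

\begin{proof}
The transform $F$ exchanges the two products up to sign and sends weight $w$ to weight $2g-w$. So it suffices to treat $\Lambda_a$. Put $n=2g-2p+s$. On $A\times_SA$ let $\delta=p_2-p_1$ and $u(x)=p_2^*x-\delta^*x$. Since $\Lambda_a(y)=p_{2*}(p_1^*a\cdot\delta^*y)$, the projection formula gives
\begin{equation}\label{comm}
[L_{x_1},\dots,[L_{x_r},\Lambda_a]\dots](y)=p_{2*}\bigl(u(x_1)\cdots u(x_r)\cdot p_1^*a\cdot\delta^*y\bigr).
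\end{equation}
We count weights for the abelian scheme $p_2:A\times_SA\to A$. The class $p_1^*a$ has weight $2g-n$. Each $u(x)$ is killed by $([0]\times\id)^*$, so it involves only weights $\ge1$. Hence \eqref{comm} vanishes for $r>n$.

Now take $r=n$, all $x_i=d$, and $y=[A]$. We have $u(d)=\xi-p_1^*d$, where $\xi$ has weight $1$ and $p_1^*d$ has weight $2$. The map $p_{2*}$ kills all weights other than $2g$, because $p_{2*}([m]\times\id)^*=m^{2g}p_{2*}$. So \eqref{comm} equals
$$p_{2*}(\xi^n\cdot p_1^*a)=n!\,p_{2*}(e^\xi\cdot p_1^*a)=n!\,\phi^*F(a).$$
This is nonzero, since $F$ is invertible and $\phi_*\phi^*=\deg\phi$.
\end{proof}

\end{document}
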